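# A short proof of Levin's Wirsing-type inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin showed that the constant $2d$ in Wirsing's theorem can be lowered to $2d-1$, and to $9/2$ when $d=3$, if one excludes the preimages of rational points under certain rational functions. We derive both results from one application of the Subspace Theorem and one elementary lemma on weighted sets. The proof uses neither the Ru–Wong theorem nor Nochka weights, and it needs no classification of line arrangements. The same argument lowers the constant to $2d+2-2\sqrt d$.

## 1. Introduction

Let $k$ be a number field and $S$ a finite set of its places. Let $D=P_1+\dots+P_q$, where $P_1,\dots,P_q\in\mathbb P^1(k)$ are distinct. Write $h$ for the absolute logarithmic height and $m_{D,S}$ for the proximity function (see §2). The *degree* of a point $P$ is $[k(P):k]$. We disregard the points $P_i$ themselves, where $m_{D,S}$ is undefined.

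For an integer $d\ge1$ and a real number $t>0$, let $\Phi(d,t)$ be the set of nonconstant $k$-morphisms $\phi:\mathbb P^1\to\mathbb P^1$ of degree at most $d$ that send at least $t$ of the $P_i$ into $\{0,\infty\}$. Put
$$Z(d,t)=\bigcup_{\phi\in\Phi(d,t)}\phi^{-1}(\mathbb P^1(k)).$$
Levin [L, Question 1.5] asked whether the following holds.

> $W(d,t)$: All but finitely many $P\in\mathbb P^1(\bar k)\setminus Z(d,t)$ of degree at most $d$ satisfy $m_{D,S}(P)<t\,h(P)$.

### Known results

For $t>2d$ the set $Z(d,t)$ is empty, and $W(d,t)$ is Wirsing's theorem [W] in its general form. Levin's main results are as follows.

**Theorem A** ([L, Theorems 1.7 and 1.8]).

1. *$W(d,t)$ holds for $t>2d-1$. In this range $\Phi(d,t)$ is finite up to multiplication by $k^*$, so $Z(d,t)$ is a finite union of sets $\phi^{-1}(\mathbb P^1(k))$.*
2. *$W(3,t)$ holds for $t>9/2$.*
3. *Suppose that $q=6$, $4<t<9/2$, $|S|\ge3$, and $S$ contains the archimedean places. Then infinitely many cubic points $P\notin Z(3,t)$ satisfy $m_{D,S}(P)>t\,h(P)$.*

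(The set $\Phi(d,t)$ is stable under multiplication by $k^*$, so the finiteness stated in [L] must be read modulo scalars.)

Levin proves part 1 on $\operatorname{Sym}^d\mathbb P^1$. He removes points of lower degree by Wirsing's theorem, confines the rest to finitely many lines by the Ru–Wong theorem [RW], and applies Roth's theorem with multiplicities on each line. For part 2 he also sorts plane line arrangements into three types and proves a separate inequality for each.

The Ru–Wong theorem itself combines the Subspace Theorem with Nochka's weights [N]. The simplest construction of those weights that I know is Vojta's [V], which uses a convex hull in the Nochka diagram. The later method of Heier and Levin [HL], which applies to hypersurfaces, gives the Ru–Wong constant in dimension at most $3$ and loses a factor $3/2$ in general. I know of no proof of Theorem A other than Levin's.

### What is new

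Put $\tau_1=1$ and, for $d\ge2$,
$$\tau_d=\max_{n\in\{2,\dots,d\}}\Bigl(2d+2-n-\frac dn\Bigr).$$

**Theorem 1.** *$W(d,t)$ holds for every $t>\tau_d$.*

The sequence $\tau_d$ is increasing and begins $1,\ 3,\ \tfrac92,\ 6,\ \tfrac{15}2$. It satisfies
$$d\le\tau_d\le\min\{2d-1,\ 2d+2-2\sqrt d\},$$
and $\tau_d<2d-1$ for $d\ge3$. Thus Theorem 1 contains the inequalities of Theorem A(1) and A(2), and it improves on them for every $d\ge4$. I do not claim that $\tau_d$ is optimal for $d\ge4$.

The finiteness assertion in A(1) is immediate. If $t>2d-1$, then any $\phi\in\Phi(d,t)$ has $d$ simple zeros and $d$ simple poles among the $P_i$, and these determine $\phi$ up to a scalar.

The main contribution is the proof, which occupies §§3–4. Apart from basic properties of heights, its only input is the Subspace Theorem. In outline, the minimal polynomials of infinitely many counterexamples span a space $V$, which we take as small as possible. A lemma on weighted sets shows that $V=V_A\oplus V_B$, where the summands consist of the polynomials in $V$ vanishing on two sets of the $P_i$, with $|A|+|B|\ge t$. Writing a minimal polynomial accordingly as $g+g'$ gives the required map $\phi=g/g'$.

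For completeness, §5 gives direct proofs of A(3) and of Levin's result for $d=2$. That section is not needed for Theorem 1.

**Sources of the ideas.** Passing to minimal polynomials is classical (see [S]) and is also Levin's starting point. The construction of $\phi$ extends his treatment of lines and of "Type I" planes. Level sets, greedy bases and uncrossing are standard tools for submodular functions [EG, Lo]. Submodularity of rank also underlies Nochka's weights.

## 2. Heights and the Subspace Theorem

Normalize the absolute values of $k$ by $\|x\|_v=|x|_v^{[k_v:\mathbb Q_v]/[k:\mathbb Q]}$, and extend each one to $\bar k$. For a vector or a form, $\|\cdot\|_v$ is the maximum over its coordinates or coefficients. Fix coordinates $P_i=(\alpha_i,\beta_i)$.

Let $P$ have degree $e$. Choose coordinates for it in $k(P)$, and let $(x_j,y_j)$, $1\le j\le e$, be their conjugates over $k$. Then
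$$h(P)=\frac1e\sum_{v}\sum_j\log\|(x_j,y_j)\|_v,\qquad
m_{D,S}(P)=\frac1e\sum_{v\in S}\sum_{i,j}\log\frac{\|(\alpha_i,\beta_i)\|_v\,\|(x_j,y_j)\|_v}{\|\alpha_iy_j-\beta_ix_j\|_v}.$$
The binary form $f_P=\prod_j(y_jX-x_jY)$ has coefficients in $k$ and is irreducible over $k$. It vanishes at $P$ and at no $P_i$.

For any binary form $f$ over $k$ that vanishes at no $P_i$, put
$$h(f)=\sum_v\log\|f\|_v,\qquad \lambda_{i,v}(f)=\log\frac{\|f\|_v}{\|f(P_i)\|_v},\qquad m(f)=\sum_{v\in S}\sum_i\lambda_{i,v}(f).$$
All forms below have bounded degree, and the implied constants do not depend on the form.

Each $\lambda_{i,v}$ is bounded below, and is nonnegative for all but finitely many $v$. By the product formula, the sum of $\lambda_{i,v}(f)$ over all places is $h(f)$. Hence
$$\lambda_{i,v}(f)\ge-O(1),\qquad \sum_{v\in S}\lambda_{i,v}(f)\le h(f)+O(1).\tag{1}$$

We also have $\log\|fg\|_v=\log\|f\|_v+\log\|g\|_v+O(1)$ for nonzero forms over $\bar k$, with no error at the finite places. These are the lemmas of Gauss and Gelfond [BG, §1.6]. Applied to the linear factors of $f_P$, they give
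$$h(f_P)=e\,h(P)+O(1),\qquad m(f_P)=e\,m_{D,S}(P)+O(1).\tag{2}$$

**Subspace Theorem** (Schmidt, Schlickewei; see [BG, Theorem 7.2.2]). *Let $V$ be a $k$-vector space of binary forms of degree $d$, with $\dim V=N\ge2$, and let $\epsilon>0$. For each $v\in S$, let $\mathcal L_v$ be a linearly independent subset of the dual space $V^*$. Then the nonzero $f\in V$ satisfying*
$$\sum_{v\in S}\sum_{L\in\mathcal L_v}\log\frac{\|f\|_v}{\|L(f)\|_v}\ge(N+\epsilon)h(f)$$
*lie in finitely many proper subspaces of $V$.*

The theorem is usually stated for $V=k^N$ with each $\mathcal L_v$ a basis. Choosing coordinates on $V$ and completing each $\mathcal L_v$ to a basis costs only $O(1)$, which is absorbed by halving $\epsilon$ and using Northcott's theorem.

## 3. A lemma on weighted sets

Let $L_1,\dots,L_q$ be nonzero vectors in a space of dimension $N$. For $I\subseteq\{1,\dots,q\}$, let $r(I)$ be the dimension of the span of $\{L_i:i\in I\}$. Then
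$$r(I\cup J)+r(I\cap J)\le r(I)+r(J).\tag{3}$$
Call $I$ *thin* if $0<r(I)<N$.

**Lemma 2.** *Let $t>0$ exceed the size of every thin set. Suppose that there are weights $w(I)\ge0$ on the thin sets such that*
$$\sum_{I\ni i}w(I)\le1\ \text{ for each } i,\qquad \sum_I w(I)\,|I|\ge t,\qquad \sum_I w(I)\,r(I)\le N.\tag{4}$$
*Then there are thin sets $A$ and $B$ with $r(A\cup B)=N$ and*
$$t\le |A|+\frac{N-r(A)}{r(B)}\,|B|.\tag{5}$$

*Proof.* The weightings satisfying (4) form a compact set. Choose one that maximizes $\sum w(I)|I|^2$, and let $\mathcal F$ be the family of sets of positive weight. We claim:

$(*)$ If $I,J\in\mathcal F$ and neither contains the other, then $r(I\cup J)=N$.

Otherwise $I\cup J$ is thin. Subtract a small $\eta>0$ from $w(I)$ and $w(J)$, and add $\eta$ to $w(I\cup J)$ and, if $I\cap J\neq\emptyset$, to $w(I\cap J)$. The first two sums in (4) are unchanged, and by (3) the third does not increase. But $\sum w(I)|I|^2$ increases by $2\eta\,|I\setminus J|\,|J\setminus I|>0$. This proves $(*)$.

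Choose $M\in\mathcal F$ with $|M|/r(M)$ maximal. Let $\mathcal C$ consist of the members of $\mathcal F$ that contain $M$ or are contained in $M$. By $(*)$, those contained in $M$ form a chain. Any element of the smallest one lies in every member of $\mathcal C$, so $\mathcal C$ has total weight at most $1$. Since thin sets have fewer than $t$ elements, (4) shows that $\mathcal C\ne\mathcal F$.

Choose $B\in\mathcal F\setminus\mathcal C$ with $\rho=|B|/r(B)$ maximal, and put
$$E(I)=|I|-\rho\,r(I)=r(I)\Bigl(\frac{|I|}{r(I)}-\rho\Bigr).$$
Then $E\le0$ on $\mathcal F\setminus\mathcal C$. By the choice of $M$, we have $E(M)\ge0$, and $E(I)\le E(M)$ for every $I\in\mathcal F$ contained in $M$. So the maximum of $E$ on $\mathcal C$ is nonnegative and is attained at some $A\supseteq M$. By $(*)$, $r(A\cup B)\ge r(M\cup B)=N$. Finally,
$$t\le\sum_Iw(I)|I|=\rho\sum_Iw(I)r(I)+\sum_Iw(I)E(I)\le\rho N+E(A),$$
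which is (5). ∎

## 4. Proof of Theorem 1

Let $t>\tau_d$. Suppose that infinitely many points $P\notin Z(d,t)$ of degree at most $d$ satisfy $m_{D,S}(P)\ge t\,h(P)$. Infinitely many of them have the same degree $e$. Since $\tau_e\le\tau_d$ and $Z(e,t)\subseteq Z(d,t)$, we may replace $d$ by $e$ and keep only the points of degree exactly $d$.

**Step 1: the space $V$.** Among the $k$-spaces of forms of degree $d$ that contain $f_P$ for infinitely many of these points, choose one, $V$, of least dimension $N$. Clearly $N\ge2$. Let $P$ run through a sequence of distinct such points with $f=f_P\in V$. By minimality, each proper subspace of $V$ contains only finitely many terms $f$. By (2) and Northcott's theorem,
$$h(f)\to\infty,\qquad m(f)\ge t\,h(f)-O(1).\tag{6}$$

Let $L_i\in V^*$ be evaluation at $P_i$. It is nonzero because $f(P_i)\ne0$. Define $r(I)$ and thin sets as in §3. The space
$$V_I=\{g\in V: g(P_i)=0\text{ for all }i\in I\}$$
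has dimension $N-r(I)$. If $I$ is thin, then $V_I$ is nonzero and consists of multiples of a fixed form of degree $|I|$, so $N-r(I)\le d+1-|I|$. Putting $\delta=d+1-N\ge0$, we obtain
$$|I|\le r(I)+\delta\le d<t\qquad\text{for every thin set } I.\tag{7}$$

**Step 2: the weights.** By (1), we may pass to a subsequence along which all the limits
$$c_{i,v}=\lim\frac{\lambda_{i,v}(f)}{h(f)}\qquad(1\le i\le q,\ v\in S)$$
exist. By (1) and (6),
$$c_{i,v}\ge0,\qquad\sum_{v\in S}c_{i,v}\le1,\qquad\sum_i\sum_{v\in S}c_{i,v}\ge t.\tag{8}$$

If $r(I)=N$, then the coefficients of $f$ are fixed linear combinations of the values $f(P_i)$, $i\in I$. In that case $\min_{i\in I}\lambda_{i,v}(f)\le O(1)$, so for each $v\in S$ some $i\in I$ has $c_{i,v}=0$. Hence each level set
$$I_v(s)=\{i:c_{i,v}>s\}\qquad(s>0)$$
is thin or empty. For thin $I$, define
$$w(I)=\sum_{v\in S}\operatorname{length}\{s>0:I_v(s)=I\}.$$
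Then $\sum_{I\ni i}w(I)=\sum_{v\in S}c_{i,v}$. Together with (8), this gives the first condition in (4) and, after summing over $i$, the second.

For the third, fix $v\in S$ and list the indices in order of decreasing $c_{i,v}$. Let $G_v$ be the set of $i$ for which $L_i$ is not in the span of its predecessors. The $L_i$ with $i\in G_v$ are linearly independent. Since $I_v(s)$ is an initial segment of the list, $r(I_v(s))=|G_v\cap I_v(s)|$. Therefore
$$\sum_Iw(I)r(I)=\sum_{v\in S}\int_0^\infty|G_v\cap I_v(s)|\,ds=\sum_{v\in S}\sum_{i\in G_v}c_{i,v}\le N.$$
The last inequality is the Subspace Theorem, since no proper subspace of $V$ contains infinitely many terms $f$.

**Step 3: $V$ splits.** By (7) and Step 2, Lemma 2 applies and gives thin sets $A$ and $B$. Put $a=r(A)$, $b=r(B)$ and $n=N-1$. Then $a,b\le n\le d$ and $a+b\ge r(A\cup B)=N$.

Suppose that $a+b>N$. Then $1\le N-a\le b-1$, so $2\le b\le n$ and $(N-a)/b\le1-1/n$. By (5) and (7),
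$$\begin{aligned}
t&\le a+\delta+\frac{N-a}{b}(b+\delta)=N+\delta\Bigl(1+\frac{N-a}b\Bigr)\\
&\le n+1+(d-n)\Bigl(2-\frac1n\Bigr)=2d+2-n-\frac dn\le\tau_d,
\end{aligned}$$
contrary to hypothesis.

So $a+b=N$, and (5) reads $|A|+|B|\ge t$. Moreover, $V_A\cap V_B=V_{A\cup B}=0$ and $\dim V_A+\dim V_B=N$. Hence $V=V_A\oplus V_B$.

**Step 4: the map.** Take any point $P$ of the sequence, and write $f_P=g+g'$ with $g\in V_A$ and $g'\in V_B$. Since $f_P$ vanishes at no $P_i$, we have $g'(P_i)\ne0$ for $i\in A$ and $g(P_i)\ne0$ for $i\in B$. So the nonempty sets $A$ and $B$ are disjoint, and $g$ and $g'$ are linearly independent.

The greatest common divisor of $g$ and $g'$ therefore has degree less than $d$. It divides the irreducible form $f_P$, so it is constant. Thus $\phi=g/g'$ is a $k$-morphism of degree $d$. It sends $P_i$ to $0$ for $i\in A$ and to $\infty$ for $i\in B$, so $\phi\in\Phi(d,t)$. But $\phi(P)=-1$, so $P\in Z(d,t)$. This contradiction proves Theorem 1, and with it Theorem A(1) and A(2). ∎

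## 5. Complements

### Sharpness for $d=3$

We prove Theorem A(3). The example is Levin's, written with explicit polynomials.

Let $\ell_i=\beta_iX-\alpha_iY$, and let $V$ be the span of
$$F_1=\ell_1\ell_2\ell_3,\qquad F_2=\ell_1\ell_4\ell_5,\qquad F_3=\ell_2\ell_4\ell_6.$$
For $i=1,\dots,6$, the sets $\{j:F_j(P_i)\ne0\}$ are
$$\{3\},\ \{2\},\ \{2,3\},\ \{1\},\ \{1,3\},\ \{1,2\}.$$
So the $F_j$ are linearly independent, and so are any two of the six evaluation maps on $V$.

Fix distinct places $v_1,v_2,v_3\in S$. By Dirichlet's $S$-unit theorem, for each $n\ge1$ there are $S$-units $u_1,u_2,u_3$ such that, up to $O(1)$, $\log\|u_j\|_v$ equals $2n$ at $v_j$, equals $-n$ at the other two chosen places, and equals $0$ on the rest of $S$. Put
$$f_n=u_1F_1+u_2F_2+u_3F_3.$$
Then $h(f_n)=h(u_1:u_2:u_3)+O(1)=6n+O(1)$.

A fixed nonzero $L\in V^*$ vanishes at only finitely many $f_n$: if $L(F_j)\ne0$, then the term $u_jL(F_j)$ dominates at $v_j$. In particular, $f_n$ vanishes at no $P_i$ when $n$ is large.

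If $P_i$ is one of the three zeros of $F_j$, then $\lambda_{i,v_j}(f_n)\ge3n-O(1)$. Adding these nine terms and bounding the others by (1) gives
$$m(f_n)\ge27n-O(1)=\tfrac92h(f_n)-O(1).$$
Theorem 1 gives $W(2,\frac{17}4)$, and $Z(2,\frac{17}4)$ is empty. By (2), and because $m$ and $h$ are additive on products up to $O(1)$, every reducible cubic form $f$ that vanishes at no $P_i$ satisfies $m(f)\le\frac{17}4h(f)+O(1)$. So for large $n$ the form $f_n$ is irreducible. By (2), its roots are cubic points $P$ with $h(P)\to\infty$ and, for large $n$, $m_{D,S}(P)>t\,h(P)$.

Suppose that such a point $P$ has $\phi(P)\in\mathbb P^1(k)$ for some $\phi\in\Phi(3,t)$. Write $\phi=g/g'$ with coprime forms $g,g'$ over $k$. A nonzero $k$-linear combination of $g$ and $g'$ vanishes at $P$, so $\deg\phi=3$ and $f_n\in kg+kg'$. Since $t>4$, after scaling and possibly exchanging $g$ and $g'$, the form $g$ is a product of three of $\ell_1,\dots,\ell_6$, and $g'$ vanishes at two other points $P_i$ and $P_j$. Hence
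$$g(P_j)f_n(P_i)-g(P_i)f_n(P_j)=0.$$
This is one of finitely many nontrivial linear conditions on $V$, so it can hold for only finitely many $n$. Thus $P\notin Z(3,t)$ for all large $n$. ∎

### Degree two

Levin also proves $W(2,t)$ for every $t>0$ [L, Theorem 1.6]. For $t>3$ this is Theorem 1. For $t>q$ it follows from (1), (2) and Northcott's theorem.

If $t\le\min\{3,q\}$, choose a coordinate $x$ over $k$ in which $\{0,1,\infty\}$ contains at least $t$ of the $P_i$. The monic minimal polynomial of a quadratic point $P$ can be written as $x(x-1)+p(x)$, with $\deg p\le1$ and $p(0)p(1)\ne0$. Then $\phi=x(x-1)/p(x)$ lies in $\Phi(2,t)$. It sends $P$ to $-1$ and rational points to rational points. So $Z(2,t)$ contains every point of degree at most $2$, and $W(2,t)$ holds vacuously.
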